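\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Thin flame limit in incompressible flows of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A premixed flame can be described by reaction-diffusion equations for the temperature and the fuel or, when it is thin, by a front that obeys a Hamilton--Jacobi equation. The passage from the first description to the second is classical for smooth flows. It rests on viscosity solutions, which are not available when the velocity is unbounded or nowhere continuous.

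We prove that, for a KPP reaction, the limit exists for every divergence-free velocity in $L^2$, with arbitrary Lewis number and measurable diffusivities. The whole family converges, the fuel tends strongly to an indicator function, and the burnt region is the zero set of the upper envelope of the distributional subsolutions of a Hamilton--Jacobi equation. Reactions with a threshold behave in the opposite way. For every ignition or invading bistable reaction, we build a bounded incompressible field of Sobolev regularity for which the flame has no limit.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35K57; 35B25; 35F21; 80A25.

\section{The thermo-diffusive model with a rough flow}

We study a premixed flame carried by a given velocity field $b(t,x)$. The unknowns are the temperature $\theta_\e$ and the fuel fraction $Y_\e$, and $\e\in(0,1)$ measures the flame thickness. In $Q=(0,T)\times\T^d$, with $\T^d=\R^d/\mathbb Z^d$, they solve
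\begin{align}
\p_t\theta_\e+b\cdot\nabla\theta_\e&=\e\dv(A\nabla\theta_\e)+\frac1\e\,\theta_\e R(t,x,\theta_\e,Y_\e),\label{eq:theta}\\
\p_tY_\e+b\cdot\nabla Y_\e&=\e\dv(B\nabla Y_\e)-\frac1\e\,\theta_\e R(t,x,\theta_\e,Y_\e).\label{eq:Y}
\end{align}
The flow is incompressible and has finite energy, and the diffusivities $A(t,x)$, $B(t,x)$ are measurable symmetric matrices. For some $\Lambda\ge1$, we assume
\begin{equation}\label{hyp:b}
b\in L^2(Q)^d,\qquad \dv b=0,\qquad \Lambda^{-1}I\le A,\,B\le\Lambda I .
\end{equation}
The rate $R$ is defined for $\theta\ge0$ and $0\le Y\le1$. It is measurable in $(t,x)$, and locally Lipschitz in $(\theta,Y)$ uniformly in $(t,x)$. It is of KPP type:
\begin{equation}\label{hyp:R}
\begin{cases}
0\le R(t,x,\theta,Y)\le r(t,x):=R(t,x,0,1)\le\Lambda,\qquad R(t,x,\theta,0)=0,\\[2pt]
\text{for each }\delta\in(0,1]\text{ there is }c_\delta>0\text{ such that }R\ge c_\delta\text{ when }Y\ge\delta,\ \theta\le1/\delta .
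\end{cases}
\end{equation}
Initially the gas is cold and fresh outside a measurable set $\Omega^0$ with $|\Omega^0|>0$:
\begin{equation}\label{hyp:id}
0<\theta^0\le\Lambda,\quad 0\le Y^0\le1\quad\text{in }\Omega^0,\qquad\quad \theta^0=0,\quad Y^0=1\quad\text{in }\T^d\setminus\Omega^0 .
\end{equation}

The choice $A=I$, $B={\rm Le}^{-1}I$ and $\theta R=Yg(\theta)$, with $g\in C^2$ and $0<g(\theta)\le g'(0)\theta$ for $\theta>0$, gives the usual system with Lewis number ${\rm Le}$. It has no comparison principle when ${\rm Le}\ne1$; see \cite{BHKR,HR,Gi} for its fronts in shear flows. The choice $A=B=I$, $\theta^0+Y^0=1$ and $R=f(1-Y)/(1-Y)$ gives $Y_\e=1-\theta_\e$ and the single equation
\begin{equation}\label{eq:scalar}
\p_t\theta_\e+b\cdot\nabla\theta_\e=\e\Delta\theta_\e+\frac1\e f(\theta_\e).
\end{equation}
In this case \eqref{hyp:R} holds if $f\in C^2$, $f(0)=f(1)=0$ and $0<f(\theta)\le f'(0)\theta$ on $(0,1)$.

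The limit $\e\to0$ for KPP equations with smooth coefficients was found by Freidlin \cite{Fr}. The approach by viscosity solutions is due to Evans and Souganidis \cite{ES}. It was extended to a class of systems in \cite{BES}, and to Lipschitz flows with two scales in \cite{MS}. Barles and Chasseigne \cite{BC} allow the coefficients to jump across a hyperplane. For reactions with a threshold, the expected limit is a front with prescribed normal velocity relative to the fluid, that is, the G-equation of turbulent combustion; see \cite{BBS,DS,XYR}. These methods use pointwise values of the coefficients. To our knowledge, the existence of a limit has remained open for a Sobolev field in the sense of DiPerna and Lions \cite{DL}, or for a three-dimensional Leray solution, even for \eqref{eq:scalar}. The case $f=0$ gives a reason for doubt, because a passive scalar in a H\"older continuous incompressible flow may have several limits as the diffusivity vanishes \cite{CCS}. We answer the question positively for KPP reactions and negatively for reactions with a threshold.

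\medskip
Let us first argue formally. The phase $Z_\e=-\e\log\theta_\e$ satisfies
\[
DZ_\e+|\nabla Z_\e|_A^2+R=\e\dv(A\nabla Z_\e),\qquad\text{where}\quad D:=\p_t+b\cdot\nabla,\quad |\xi|_A^2:=A\xi\cdot\xi .
\]
Suppose that $Z_\e$ has a limit $Z\ge0$. Where $Z>0$ the temperature is exponentially small, the fuel should be intact, and $R=r$. Where $Z=0$ the equation forces $R=0$, and the fuel should be exhausted. This leads to
\begin{equation}\label{eq:formal}
Y=\one_{\{Z>0\}},\qquad\quad \min\big(DZ+|\nabla Z|_A^2+r,\ Z\big)=0 .
\end{equation}
Under \eqref{hyp:b} we cannot read \eqref{eq:formal} in the viscosity sense. One half of it does keep a meaning: the quadratic term puts $\nabla Z$ in $L^2$, and then $b\cdot\nabla Z$ is integrable.

To be precise, set $\cX=L^\infty(Q)\cap L^2(0,T;H^1(\T^d))$. For $v\in\cX$, $v^0\in L^\infty(\T^d)$, $F\in L^2(Q)^d$ and $g\in L^1(Q)$, we write
\begin{equation}\label{def:ineq}
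Dv\le\dv F+g,\qquad v(0)\le v^0,
\end{equation}
when, for all nonnegative $\phi\in C_c^\infty([0,T)\times\T^d)$,
\[
\iint_Q\big(-v\,\p_t\phi+\phi\, b\cdot\nabla v+F\cdot\nabla\phi-g\phi\big)\le\int_{\T^d}v^0\phi(0).
\]
Equalities and reverse inequalities are understood in the same way. Solutions of \eqref{eq:theta}--\eqref{eq:Y} are taken in this sense, with $\theta_\e,Y_\e\in\cX$, $\theta_\e\ge0$ and $0\le Y_\e\le1$. There is exactly one for each $\e$, see Section~\ref{sec:est}.

Let $\cS$ be the set of nonnegative $w\in\cX$ such that, for some constant $M_w$,
\begin{equation}\label{def:S}
Dw+|\nabla w|_A^2+r\one_{\{w>0\}}\le0,\qquad w(0)\le M_w\one_{\T^d\setminus\Omega^0}.
\end{equation}
We call $W:Q\to[0,\infty]$ its upper envelope, that is, the least measurable function, up to null sets, which is a.e.\ above each $w\in\cS$. Our first result is the following.

\begin{theorem}\label{th:kpp}
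Assume \eqref{hyp:b}, \eqref{hyp:R} and \eqref{hyp:id}. Then $W$ is finite a.e.\ and, as $\e\to0$, without extraction of a subsequence,
\begin{equation}\label{res:conv}
Y_\e\to\one_{\{W>0\}}\quad\text{in }L^p(Q),\ 1\le p<\infty,\qquad\quad -\e\log\theta_\e\to W\quad\text{in measure}.
\end{equation}
With a constant that depends only on $\Lambda$, we have
\begin{equation}\label{res:exp}
\int_{\T^d}e^{2W/\e}\,\theta_\e^2\,dx\le C\qquad\text{for all $\e$ and a.e. }t .
\end{equation}
Let $c_0>0$ be such that $4rA\ge c_0^2I$. The burnt region $\Omega(t)=\{W(t,\cdot)=0\}$ has finite perimeter for a.e.\ $t$, and $\chi=\one_{\{W=0\}}$ satisfies
\begin{equation}\label{res:G}
\p_t\chi+\dv(b\chi)\ge c_0|\nabla\chi|,\qquad\quad |\Omega(t)|\ge|\Omega^0|+c_0\int_0^t{\rm Per}\,\Omega(s)\,ds\quad\text{for a.e. }t.
\end{equation}
\end{theorem}

The function $W$ depends only on $b$, $A$, $r$ and $\Omega^0$. Whenever the classical theory applies to the single equation with these data, $W$ is therefore the viscosity solution of \eqref{eq:formal}, since both are limits of the same phase. Elements of $\cS$ give explicit bounds on the flame. For instance, if $A=I$, $r$ is constant and $b\in L^1(0,T;L^\infty)$, which is true for Leray solutions \cite{FGT}, then
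\[
W(t,x)\ge\sqrt r\,\Big({\rm dist}(x,\Omega^0)-2\sqrt r\,t-\int_0^t\|b(s)\|_\infty\,ds\Big)_+ .
\]
The condition $b\in L^2$ is the usual one for uniqueness at fixed $\e$ \cite{LBL,BCC}. Uniqueness can fail for $b\in L^p$ with $p<2d/(d+2)$ \cite{MoS}.

For the single equation, the theorem gives $\theta_\e\to\chi$ strongly. For the system it gives $\theta_\e\to0$ in $L^1(\{W>0\})$, and the temperature of the burnt gas need not converge. Indeed, when $\Omega^0=\T^d$ and $Y^0=0$ it is a passive scalar, and the example of \cite{CCS} applies.

\medskip
Our second result concerns \eqref{eq:scalar} with a Lipschitz function $f$ such that, for some $\theta_*\in(0,1)$,
\begin{equation}\label{hyp:f}
f(0)=f(1)=0,\qquad f\le0\text{ on }[0,\theta_*],\qquad f>0\text{ on }(\theta_*,1),\qquad\int_0^1f>0 .
\end{equation}
This covers all ignition reactions, and the bistable reactions for which the state $1$ invades.

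\begin{theorem}\label{th:ign}
Assume $d\ge2$ and \eqref{hyp:f}, and let $\theta^0=\one_{\{-1/4\le x_1\le0\}}$. There are $T>0$, a divergence-free field
\[
b\in L^\infty(Q)\cap L^p\big(0,T;W^{1,p}(\T^d)\big)\qquad\text{for all }1\le p<d,
\]
a nonempty open set $\cO\subset Q$, and sequences $\e_k\to0$, $\e_k'\to0$, such that the solutions of \eqref{eq:scalar} satisfy
\[
\theta_{\e_k}\to1\qquad\text{and}\qquad\theta_{\e_k'}\to0\qquad\text{in }L^2(\cO).
\]
\end{theorem}

Thus the G-equation cannot be derived in the DiPerna--Lions class, whatever notion of solution is chosen for it, although passive scalars do converge in such flows. When $d=3$ the field is bounded and lies in $L^2(0,T;H^1)$. We do not claim that it solves a fluid equation.

\medskip
Theorem~\ref{th:kpp} is proved in Section~\ref{sec:kpp}. We show that any limit of the truncated phase belongs to $\cS$, and that it lies above every element of $\cS$ by the weighted energy method of Gaffney and Davies \cite{Ga,Da}. This two-sided scheme is the one introduced by Ram\'\i rez and by Hino and Ram\'\i rez \cite{Ra,HiR} for the short time behavior of linear symmetric semigroups. For the short time problem with singular drifts, see \cite{HM,FZ}; in the formulas proved there the drift disappears from the limit, whereas here it enters at leading order. The nonlinear part of the argument is to exclude oscillations of the fuel between $0$ and $1$. We do so by renormalizing a transport inequality whose defect has a sign, a technique used by Perthame and Vauchelet \cite{PV} for a stiff pressure law. Section~\ref{sec:ign} contains the construction for Theorem~\ref{th:ign}, and Section~\ref{sec:conc} lists some remaining questions.

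\section{Proof of the thin flame limit}\label{sec:kpp}

We start with a chain rule and with energy bounds, which give compactness for the phase but not for the fuel. We then show that the phase determines the fuel, and finally we identify the phase. Throughout, we write
\[
R_\e=R(t,x,\theta_\e,Y_\e),\qquad\omega_\e=\theta_\e R_\e/\e\ge0 .
\]

\subsection{Estimates}\label{sec:est}

Since $\int b\cdot\nabla v\,dx=0$ for $v\in\cX$ and a.e.\ $t$, test functions that depend only on $t$ turn \eqref{def:ineq} into
\begin{equation}\label{eq:int}
\int_{\T^d}v(t)\le\int_{\T^d}v^0+\int_0^t\!\!\int_{\T^d}g\qquad\text{for a.e. }t .
\end{equation}
All our computations rely on the next lemma, a variant for inequalities of the renormalization property in \cite{LBL}.

\begin{lemma}[Chain rule]\label{lem:chain}
For $i=1,\dots,n$, let $(v_i,v_i^0,F_i,g_i)$ satisfy \eqref{def:ineq}. Let $\Phi\in C^2(\R^n)$, and assume for each $i$ that either \eqref{def:ineq} is an equality or $\p_i\Phi\ge0$. Then $\Phi(v)(0)\le\Phi(v^0)$ and
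\[
D\Phi(v)\le\dv\Big(\sum_i\p_i\Phi(v)F_i\Big)+\sum_i\p_i\Phi(v)g_i-\sum_{i,j}\p_{ij}\Phi(v)\,F_i\cdot\nabla v_j .
\]
If all the relations are equalities, so is the conclusion.
\end{lemma}

\proof
We have $b\cdot\nabla v_i\in L^1(Q)$ and $\sum_i\p_i\Phi(v)\,b\cdot\nabla v_i=b\cdot\nabla\Phi(v)$. After including these terms in $g_i$, we may suppose $b=0$. For $t<0$ set $v_i=v_i^0$, $F_i=0$ and $g_i=0$. Then \eqref{def:ineq} says that $\p_tv_i\le\dv F_i+g_i$ in distributions on $(-\infty,T)\times\T^d$.

Denote by the superscript $\delta$ a convolution in $x$ with a nonnegative mollifier. The function $G_i^\delta=\dv F_i^\delta+g_i^\delta$ is integrable and $\p_tv_i^\delta\le G_i^\delta$. We mollify in time, use the classical chain rule, and remove the time mollification. This gives
\[
\p_t\Phi(v^\delta)\le\sum_i\p_i\Phi(v^\delta)\,G_i^\delta .
\]
The right hand side vanishes for $t<0$. For $t>0$ it equals the right hand side of the statement, evaluated at $(v^\delta,F^\delta,g^\delta)$. As $\delta\to0$, $F_i^\delta$ and $\nabla v_i^\delta$ converge in $L^2(Q)$, $g_i^\delta$ converges in $L^1(Q)$, and $v^\delta$ converges boundedly a.e. We can thus pass to the limit in every term. For equalities, apply the result to $\pm\Phi$.
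\qed

In particular, the usual energy estimates are valid in $\cX$. The linear problem with bounded data and source has a solution in $\cX$, obtained by smoothing $b$, and it is unique by Lemma~\ref{lem:chain}. Well-posedness of \eqref{eq:theta}--\eqref{eq:Y} follows in the standard way, by truncation of the reaction and Picard iteration, with the bounds $0\le Y_\e\le1$ and $0\le\theta_\e\le\Lambda e^{\Lambda t/\e}$.

The phase $Z_\e$ is infinite at $t=0$ outside $\Omega^0$, so we truncate it. For a fixed $M>0$, let
\begin{equation}\label{def:z}
\ell(t)=M+\Lambda(T-t),\qquad m_\e(t)=e^{-\ell(t)/\e},\qquad z_\e=-\e\log(\theta_\e+m_\e).
\end{equation}
Then $z_\e\in\cX$, and
\begin{equation}\label{eq:zbounds}
-\e\theta_\e\le z_\e,\qquad\quad\min(Z_\e,\ell)-\e\log2\le z_\e\le\min(Z_\e,\ell).
\end{equation}
By \eqref{hyp:id}, the initial value $z_\e^0$ converges boundedly a.e.\ to $\ell(0)\one_{\T^d\setminus\Omega^0}$.

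\begin{lemma}[A priori estimates]\label{lem:est}
With a constant that depends only on $\Lambda$, we have
\begin{equation}\label{eq:energy}
\mathop{\rm ess\,sup}_t\int_{\T^d}\theta_\e^2+\e\iint_Q\big(|\nabla\theta_\e|^2+|\nabla Y_\e|^2\big)+\iint_Q(1+\theta_\e)\,\omega_\e\le C .
\end{equation}
The truncated phase satisfies
\begin{equation}\label{eq:z}
Dz_\e+|\nabla z_\e|_A^2+\tilde R_\e=\e\dv(A\nabla z_\e),\qquad\text{with}\quad R_\e\le\tilde R_\e\le\Lambda .
\end{equation}
The family $(z_\e)$ is bounded in $L^2(0,T;H^1)$ and relatively compact in $L^2(Q)$.
\end{lemma}

\proof
\step{1st step. The fuel.} We integrate the equations for $Y_\e$ and $Y_\e^2$. Because $0\le Y_\e\le1$ and $\omega_\e\ge0$, we find $\iint\omega_\e\le1$ and $2\e\iint|\nabla Y_\e|_B^2\le1$.

\step{2nd step. The temperature.} The enthalpy $H=\theta_\e+Y_\e$ solves
\[
DH=\e\dv\big(A\nabla H+(B-A)\nabla Y_\e\big).
\]
Hence, for a.e.\ $t$,
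\[
\frac12\int H^2(t)+\frac\e\Lambda\int_0^t\!\!\int|\nabla H|^2\le\frac{(1+\Lambda)^2}2+\e\Lambda\int_0^t\!\!\int|\nabla Y_\e||\nabla H| .
\]
Young's inequality and the first step bound the first two terms of \eqref{eq:energy}. The remaining bound follows from the equation for $\theta_\e^2$:
\[
\int_0^t\!\!\int\theta_\e\omega_\e=\frac12\int\theta_\e^2(t)-\frac12\int(\theta^0)^2+\e\int_0^t\!\!\int|\nabla\theta_\e|_A^2\le C .
\]

\step{3rd step. The phase.} We have $Dm_\e=\Lambda m_\e/\e$. Lemma~\ref{lem:chain}, applied to $\theta_\e+m_\e\ge m_\e(0)>0$, yields \eqref{eq:z} with
\[
\tilde R_\e=\frac{\theta_\e R_\e+m_\e\Lambda}{\theta_\e+m_\e}.
\]
Integrating \eqref{eq:z} and using \eqref{eq:zbounds}, we obtain
\[
\int_0^t\!\!\int|\nabla z_\e|_A^2\le\ell(0)+\e\int\theta_\e(t).
\]
Since also $|z_\e|\le\ell(0)+\e\theta_\e$, the family is bounded in $L^2(0,T;H^1)$. By \eqref{eq:z} and $b\in L^2$, $\p_tz_\e$ is then bounded in $L^1(0,T;H^{-s})$ for $s>1+d/2$. Compactness follows from the Aubin--Lions lemma, in the form \cite[Corollary~4]{Si} which requires only an $L^1$ bound on the time derivative.
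\qed

\subsection{Can the fuel oscillate?}

From any sequence $\e\to0$ we can now extract a subsequence along which
\begin{equation}\label{eq:subseq}
z_\e\to z\ \text{ in }L^2(Q),\qquad\nabla z_\e\rightharpoonup\nabla z\ \text{ in }L^2(Q),\qquad R_\e\overset{\star}{\rightharpoonup}\bar R\ \text{ in }L^\infty(Q).
\end{equation}
By \eqref{eq:zbounds} and \eqref{eq:energy}, we have $0\le z\le\ell$. In \eqref{eq:z} the transport term passes to the limit because $b\in L^2$, and the quadratic term is weakly lower semicontinuous. Therefore
\begin{equation}\label{eq:zlim}
Dz+|\nabla z|_A^2+\bar R\le0,\qquad z(0)\le\ell(0)\one_{\T^d\setminus\Omega^0}.
\end{equation}
A fine mixture of fresh and burnt gas would produce values of $\bar R$ strictly between $0$ and $r$. The next lemma rules this out.

\begin{lemma}[Strong convergence of the fuel]\label{lem:fuel}
Along the subsequence \eqref{eq:subseq}, $Y_\e\to\one_{\{z>0\}}$ in measure. Moreover $\bar R=r\one_{\{z>0\}}$, and thus $z\in\cS$.
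\end{lemma}

\proof
\step{1st step. The set $\{z=0\}$.} We apply Lemma~\ref{lem:chain} to \eqref{eq:zlim} with the increasing function $\Phi(s)=\delta(1-e^{-s/\delta})$, which takes its values in $[0,\delta]$ for $s\ge0$. Then \eqref{eq:int} gives
\[
\iint_{\{z=0\}}\bar R\le\iint_Qe^{-z/\delta}\bar R\le\delta\qquad\text{for every }\delta>0.
\]
Hence $\bar R=0$ a.e.\ on $\{z=0\}$ and, since $R_\e\ge0$, we have $R_\e\to0$ in $L^1(\{z=0\})$. For $0<\delta\le\delta'\le1$, assumption \eqref{hyp:R} and the bound \eqref{eq:energy} imply
\[
\big|\{z=0,\ Y_\e\ge\delta'\}\big|\le\frac1{c_\delta}\iint_{\{z=0\}}R_\e+\big|\{\theta_\e>1/\delta\}\big|\le\frac1{c_\delta}\iint_{\{z=0\}}R_\e+CT\delta^2 .
\]
We let $\e\to0$ and then $\delta\to0$. This shows that $Y_\e\to0$ in measure on $\{z=0\}$.

\step{2nd step. The relation $(1-Y)z=0$.} The burnt fraction $P_\e=1-Y_\e\ge0$ solves $DP_\e=\e\dv(B\nabla P_\e)+\omega_\e$. We combine this with \eqref{eq:z} and apply Lemma~\ref{lem:chain} to the product $P_\e z_\e$. The term $-P_\e(|\nabla z_\e|_A^2+\tilde R_\e)$ is nonpositive, so that for a.e.\ $t$
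\begin{equation}\label{eq:compl}
\int P_\e z_\e(t)\le\int_{\Omega^0}|z_\e^0|+2\Lambda\e\iint_Q|\nabla Y_\e||\nabla z_\e|+\iint_Q(z_\e)_+\,\omega_\e .
\end{equation}
The first term on the right tends to $0$. The second is $O(\sqrt\e)$ by Lemma~\ref{lem:est}. For the third, we use $z_\e\le\e\log(1/\theta_\e)$ and $s\log(1/s)\le\sqrt s$ to write
\[
(z_\e)_+\,\omega_\e\le R_\e\sqrt{\theta_\e}\le\sqrt{\Lambda\e\,\omega_\e}.
\]
By \eqref{eq:energy}, its integral is also $O(\sqrt\e)$. We integrate \eqref{eq:compl} in time. As $z_\e\to z\ge0$ strongly, we conclude that $\iint_QP_\e z\to0$. Thus $Y_\e\to1$ in measure on $\{z>0\}$.

\step{3rd step. The reaction rate.} On $\{z>0\}$ we also have $\theta_\e\le e^{-z_\e/\e}\to0$ in measure. Therefore $R_\e\to r$ in measure on this set. With the first step, this proves $\bar R=r\one_{\{z>0\}}$, and \eqref{eq:zlim} becomes \eqref{def:S}.
\qed

\subsection{Identification of the phase}

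We know that $z$ is a subsolution, and we have to show that none is larger, up to the truncation. A comparison of $w\in\cS$ with $z_\e$ through the maximum principle would involve second derivatives of $w$. The following estimate needs only $\nabla w\in L^2$.

\begin{lemma}[Weighted estimate]\label{lem:weight}
For all $w\in\cS$, all $\e$ and a.e.\ $t$,
\begin{equation}\label{eq:weight}
\int_{\T^d}e^{2w/\e}\,\theta_\e^2\,dx\le C,
\end{equation}
where $C$ depends only on $\Lambda$. Consequently, the limit in \eqref{eq:subseq} is $z=\min(W,\ell)$.
\end{lemma}

\proof
\step{1st step. Proof of \eqref{eq:weight}.} The function $\Phi(\theta,w)=e^{2w/\e}\theta^2$ is nondecreasing in $w$, so Lemma~\ref{lem:chain} applies to \eqref{eq:theta} and \eqref{def:S}. The initial value is $(\theta^0)^2$, because $\theta^0$ vanishes outside $\Omega^0$. The three terms that contain gradients form a square:
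\[
2\e|\nabla\theta_\e|_A^2+4\theta_\e A\nabla\theta_\e\cdot\nabla w+\frac2\e\theta_\e^2|\nabla w|_A^2=\frac2\e\big|\e\nabla\theta_\e+\theta_\e\nabla w\big|_A^2 .
\]
We obtain
\begin{align*}
D\big(e^{2w/\e}\theta_\e^2\big)\le{}&\dv\big(2\e\,e^{2w/\e}\theta_\e A\nabla\theta_\e\big)-\frac2\e e^{2w/\e}\big|\e\nabla\theta_\e+\theta_\e\nabla w\big|_A^2\\
&+\frac2\e e^{2w/\e}\theta_\e^2\big(R_\e-r\one_{\{w>0\}}\big).
\end{align*}
On $\{w>0\}$ the last term is nonpositive, by the KPP condition $R\le r$. On $\{w=0\}$ it equals $2\theta_\e\omega_\e$. We conclude with \eqref{eq:int} and \eqref{eq:energy}.

\step{2nd step. The limit is maximal.} For $w\in\cS$ and $\delta>0$, estimate \eqref{eq:weight} gives
\[
\big|\{Z_\e\le w-\delta\}\big|\le CT\,e^{-2\delta/\e}.
\]
In view of \eqref{eq:zbounds}, this implies $z\ge\min(w,\ell)$ a.e. So, on the set $\{z<\ell\}$, the function $z$ is a.e.\ above each $w\in\cS$, hence above $W$. This proves $z\ge\min(W,\ell)$. Conversely $z\le\ell$, and $z\le W$ because $z\in\cS$ by Lemma~\ref{lem:fuel}.
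\qed

\subsection{Proof of Theorem \ref{th:kpp}}

The limit $z=\min(W,\ell)$ does not depend on the subsequence, and $\{z>0\}=\{W>0\}$. By Lemmas~\ref{lem:fuel} and \ref{lem:weight}, the whole family therefore satisfies, for every $M>0$,
\begin{equation}\label{eq:whole}
Y_\e\to\one_{\{W>0\}}\quad\text{in }L^p(Q),\qquad\min(Z_\e,\ell)\to\min(W,\ell)\quad\text{in }L^2(Q).
\end{equation}
Since $\min(W,\ell)\in\cS$, we may use it in \eqref{eq:weight} and let $M\to\infty$. This gives \eqref{res:exp} once $W$ is known to be finite.

Next, $\nabla z=0$ a.e.\ on $\{z=0\}$, so that $|\nabla z|_A^2+r\one_{\{z>0\}}\ge c_0|\nabla z|$ a.e.\ in $Q$. By Lemma~\ref{lem:chain}, the function $\chi_\delta=e^{-z/\delta}$ satisfies
\[
\p_t\chi_\delta+\dv(b\chi_\delta)\ge c_0|\nabla\chi_\delta|,\qquad\quad\int\chi_\delta(t)\ge|\Omega^0|+c_0\int_0^t\!\!\int|\nabla\chi_\delta| .
\]
As $\delta\to0$, $\chi_\delta$ decreases to $\chi$. The lower semicontinuity of the total variation and Fatou's lemma give \eqref{res:G}.

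In particular $z(t,\cdot)$ vanishes on a set of measure at least $|\Omega^0|$. For $y(t)=\int z(t,x)\,dx$, the Poincar\'e inequality then yields
\[
|\Omega^0|\,y^2\le\int(z-y)^2\le C\int|\nabla z|_A^2 .
\]
Hence \eqref{eq:zlim} implies $y'\le-\nu y^2$ in distributions, with $\nu>0$ independent of $M$. By Jensen's inequality the mollifications of $y$ satisfy the same inequality, and so $y(t)\le1/(\nu t)$. Letting $M\to\infty$, we find $\int W(t,x)\,dx\le1/(\nu t)$ for a.e.\ $t$. Thus $W$ is finite a.e., and \eqref{res:conv} follows from \eqref{eq:whole}.
\qed

\section{A flow without thin flame limit}\label{sec:ign}

We turn to Theorem~\ref{th:ign}. The flow is a sum of pieces that live at very different scales $\e_j$, in disjoint channels. Each piece starts with short and strong pulses of shear, and continues with a small vortex which leaves from just ahead of the front and travels faster than it. When $\e=\e_j$, the pulses enhance diffusion enough to ignite the core of the vortex, which carries the flame far away. When $\e\ll\e_j$, they hardly move the front and the vortex stays cold. The difference comes from the amplitude $a$ of the shear: diffusion feels $\int a^2$, whereas a thin front feels only $\int|a|$. Small travelling vortices are a familiar device in counterexamples for Sobolev fields, see \cite{BCD}.

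We extend $f$ by $0$ outside $[0,1]$ and call $K$ its Lipschitz constant. We write $x=(x_1,x')$ with $x'=(x_2,\dots,x_d)$, and we set
\begin{equation}\label{def:const}
\bar c=K+2,\qquad V=4\bar c,\qquad t_1=\frac1{20V},\qquad T=\frac32\,t_1 .
\end{equation}
The solution of \eqref{eq:scalar} with velocity $b$ and the initial data of Theorem~\ref{th:ign} is denoted by $\theta_\e[b]$. It takes its values in $[0,1]$. Functions on $\T^d$ are identified with periodic functions on $\R^d$.

\subsection{Two building blocks}

The first block is the subsolution of Aronson and Weinberger \cite{AW}, whose construction we recall.

\begin{lemma}\label{lem:ball}
Let $\alpha\in(\theta_*,1)$ satisfy $\int_0^\alpha f>0$. There are $c>0$, $L\ge1$ and a nonincreasing Lipschitz function $q$, equal to $\alpha$ on $(-\infty,L/2]$ and to $0$ on $[L,\infty)$, such that $q(|y|)$ and $q(|y|-cs)$ are subsolutions of $\p_su=\Delta u+f(u)$ in $(0,\infty)\times\R^n$, for $1\le n\le d$.
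\end{lemma}

\proof
Consider $q''+\kappa q'+f(q)=0$ with $q(0)=\alpha$, $q'(0)=0$. We have $f(\alpha)>0$, and $\int_u^\alpha f>0$ for $0\le u<\alpha$. So, for $\kappa=0$, the solution decreases and reaches $0$ at a finite point $\tau$ with negative slope. By continuous dependence the same holds for some small $\kappa>0$. We extend this solution by $\alpha$ on the left and by $0$ on the right, and shift it by $L/2$, where $L/2\ge\max(1,\tau,2d/\kappa)$. Let $c=\kappa/2$ and $c'\in\{0,c\}$. Where $u=q(|y|-c's)$ lies in $(0,\alpha)$, we have $|y|\ge L/2$ and
\[
\p_su-\Delta u-f(u)=\Big(\kappa-c'-\frac{n-1}{|y|}\Big)q'\le0 .
\]
The constants $\alpha$ and $0$ are subsolutions. The junction with $\alpha$ is $C^1$, and the junction with $0$ is a convex corner.
\qed

From now on we fix such an $\alpha$, together with $c$, $L$ and $q$. The second block is a sequence of shear pulses which sends the flame beyond the distance $VS$ in a time $S$, while $\int a$ stays small.

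\begin{lemma}[Shear pulses]\label{lem:pulse}
There are $0<s_0<S$, $l>0$, $\Gamma\ge L$, a function $\varphi\in C_c^\infty(\{|y'|<2\Gamma\})$ equal to $y_2$ for $|y'|\le\Gamma$, and a nonnegative $a\in C_c^\infty((s_0,S))$, with
\begin{equation}\label{eq:asmall}
\|\nabla\varphi\|_\infty\int a\le\frac{s_0}2,
\end{equation}
such that the following holds. If $0\le u\le1$ solves
\begin{equation}\label{eq:shear}
\p_su+a'(s)\,y_2\,\p_{y_1}u=\Delta u+f(u)\qquad\text{for }0<s<S,\ \ y_1\in\R,\ \ |y'|<\Gamma,
\end{equation}
and $u(0,y)\ge\one_{[-l,0]}(y_1)$, then $u(S,y)\ge\alpha$ for $0\le y_1\le VS+4L$ and $|y'|\le L$.
\end{lemma}

\proof
\step{1st step. A large diffusivity.} Let $\mu=(1-\alpha)/3$. We apply Lemma~\ref{lem:ball} at the level $\alpha+2\mu$, with $n=1$. It provides $l_1>0$ and $S>0$ such that the solution of $\p_s\Theta=\p_{XX}\Theta+f(\Theta)$ with data $\one_{[-l_1,0]}$ satisfies $\Theta(S,\cdot)\ge\alpha+2\mu$ on $[0,1]$. Set $\lambda=VS+4L>1$ and $l=\lambda l_1$. The function $\Theta_\infty(s,X)=\Theta(s,X/\lambda)$ solves the equation with diffusivity $\lambda^2$ and data $\one_{[-l,0]}$, and $\Theta_\infty(S,\cdot)\ge\alpha+2\mu$ on $[0,\lambda]$. We now choose $\Gamma\ge L$ with
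\begin{equation}\label{def:Gamma}
e^{KS}(L^2+2dS)\le\mu\,\Gamma^2,
\end{equation}
and any $\varphi$ as in the statement.

\step{2nd step. Choice of $a$.} For $n\ge1$, let $a_n\ge0$ be a sum of $n$ smooth bumps. The $i$-th one has compact support in $\big((i-\frac12)S/n,\,iS/n\big)$, and its square has integral $(\lambda^2-1)S/n$. Taking the bumps narrow enough, we obtain \eqref{eq:asmall} with $s_0=S/(2n)$. The increasing function $\sigma_n(s)=\int_0^s(1+a_n^2)$ coincides with $\lambda^2s$ at the points $iS/n$, and so it converges uniformly to $\lambda^2s$. Let $\Theta_n$ solve
\[
\p_s\Theta_n=(1+a_n^2)\,\p_{XX}\Theta_n+f(\Theta_n),\qquad\Theta_n(0)=\one_{[-l,0]} .
\]
Denote the heat kernel by $G_\sigma$. By Duhamel's formula, $\delta_n(s)=\|\Theta_n(s)-\Theta_\infty(s)\|_\infty$ satisfies
\[
\delta_n(s)\le\|G_{\sigma_n(s)}-G_{\lambda^2s}\|_1+K\int_0^s\|G_{\sigma_n(s)-\sigma_n(\tau)}-G_{\lambda^2(s-\tau)}\|_1\,d\tau+K\int_0^s\delta_n(\tau)\,d\tau .
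\]
The first two terms are bounded and tend to $0$ for each $s>0$. Gronwall's lemma gives $\delta_n(S)\to0$. We fix $n$ with $\delta_n(S)\le\mu$ and set $a=a_n$.

\step{3rd step. Comparison in the channel.} The function $\Theta_n(s,y_1-a(s)y_2)$ is an exact solution of \eqref{eq:shear}. The function
\[
\zeta(s,y')=e^{Ks}\,\frac{|y'|^2+2(d-1)s}{\Gamma^2}
\]
does not depend on $y_1$ and satisfies $\p_s\zeta-\Delta\zeta=K\zeta$. Hence $\Theta_n(s,y_1-a(s)y_2)-\zeta$ is a bounded subsolution of \eqref{eq:shear}. It is nonpositive for $|y'|=\Gamma$ and lies below $u$ at $s=0$, so it lies below $u$ for $s\le S$. Since $a(S)=0$, we conclude with \eqref{def:Gamma}.
\qed

\subsection{The velocity field}

Let $U$ be a smooth divergence-free field on $\R^d$, supported in $\{|y|<2\}$ and equal to $e_1$ for $|y|\le1$. One can take $U=(\p_2\Psi,-\p_1\Psi,0,\dots,0)$, where $\Psi$ is $y_2$ times a cut-off function. For $j\ge1$ let $h_j=(2^{-j-2},0,\dots,0)\in\R^{d-1}$. We call a sequence of positive numbers $\e_j$ admissible if
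\begin{equation}\label{eq:adm}
\e_{j+1}\le\frac{\e_j}2,\qquad 2\Gamma\e_j<\frac{|h_j|}4,\qquad l\e_1\le\frac14,\qquad S\e_1<t_1,\qquad5L\e_1\le\frac1{20}.
\end{equation}
Given such a sequence, we set $\gamma_j(t)=(Vt+3L\e_j,\,h_j)$ and, for $x\in[-\frac12,\frac12)^d$,
\[
b_j(t,x)=\begin{cases}
a'\Big(\dfrac t{\e_j}\Big)\,\varphi\Big(\dfrac{x'-h_j}{\e_j}\Big)\,e_1&\text{for }0<t<S\e_j\quad\text{(the pulses)},\\[10pt]
V\,U\Big(\dfrac{x-\gamma_j(t)}{L\e_j}\Big)&\text{for }S\e_j\le t<t_1\quad\text{(the vortex)},\\[8pt]
0&\text{for }t_1\le t<T .
\end{cases}
\]
These fields are divergence-free and uniformly bounded. They are supported in the channels $\{|x'-h_j|\le2\Gamma\e_j\}$, which are disjoint by \eqref{eq:adm}. The support of $b_j$ in $Q$ has measure $O(\e_j^d)$, so that
\begin{equation}\label{eq:bnorm}
\iint_Q|b_j|^2\le C\e_j^d,\qquad\quad\iint_Q|\nabla b_j|^p\le C_p\,\e_j^{d-p}.
\end{equation}
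Therefore $b=\sum_jb_j$ has the regularity announced in Theorem~\ref{th:ign}. We first study the partial sums $b^{(k)}=\sum_{j\le k}b_j$. The temperature is observed near the final position of the vortices, in the set
\[
\cO=\Big\{\tfrac54t_1<t<T,\ \ |x-x_*|<\min\big(\tfrac1{160},\tfrac{ct_1}8\big)\Big\},\qquad x_*=\tfrac1{20}\,e_1 .
\]

\begin{lemma}\label{lem:two}
Let $(\e_j)$ be admissible. Then

\smallskip
{\rm(i)} $\theta_{\e_k}[b^{(k)}]\to1$ uniformly in $\cO$ as $k\to\infty$;

{\rm(ii)} for each fixed $k$, $\theta_\e[b^{(k)}]\to0$ uniformly in $\cO$ as $\e\to0$.
\end{lemma}

\proof
\step{1st step. The vortex carries the flame when $\e=\e_k$.} Write $\theta=\theta_{\e_k}[b^{(k)}]$. In the variables $s=t/\e_k$ and $y=(x-(0,h_k))/\e_k$, this function satisfies the assumptions of Lemma~\ref{lem:pulse}. Hence $\theta\ge\alpha$ at time $S\e_k$ on the ball of center $\gamma_k(S\e_k)$ and radius $L\e_k$.

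For $S\e_k<t<t_1$, we have $b^{(k)}=Ve_1=\gamma_k'$ on the support of $q(|x-\gamma_k(t)|/\e_k)$. By Lemma~\ref{lem:ball} this function is a subsolution, and so it stays below $\theta$ until time $t_1$. After that time the fluid is at rest, and the second subsolution of Lemma~\ref{lem:ball} gives
\[
\theta(t,x)\ge\alpha\qquad\text{for}\quad|x-\gamma_k(t_1)|\le c\,(t-t_1),\quad t_1\le t<T.
\]
Since $\gamma_k(t_1)\to x_*$, this cone contains, for large $k$, all points of $Q$ within a fixed distance of $\cO$. Now rescale by $\e_k$ around an arbitrary sequence of points of $\cO$. By parabolic estimates, a subsequence converges locally uniformly to a solution of $\p_su=\Delta u+f(u)$ in $(-\infty,0]\times\R^d$ with $\alpha\le u\le1$. As $f>0$ on $[\alpha,1)$, comparison with the equation $u'=f(u)$ shows that $u\equiv1$. This proves (i).

\step{2nd step. A front that never meets the vortices.} We now fix $k$ and define
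\[
X(t,x)=x_1-\sum_{j\le k}\e_j\,a\Big(\frac t{\e_j}\Big)\varphi\Big(\frac{x'-h_j}{\e_j}\Big),\qquad N(t)=1+\|\nabla\varphi\|_\infty\sum_{j\le k}a\Big(\frac t{\e_j}\Big).
\]
Then $|\nabla X|\le N$. With $D=\p_t+b^{(k)}\cdot\nabla$, we have $DX=0$ outside the supports of the vortices. Only the indices with $s_0\e_j\le t$ contribute to $\int_0^tN$, and the sum of these $\e_j$ is at most $2t/s_0$. So \eqref{eq:asmall} gives
\begin{equation}\label{eq:N}
\int_0^tN\le2t .
\end{equation}
Let $\rho$ be a smooth $1$-periodic function with $|\rho'|\le1$, $\rho\le0$ on $[-\frac14,0]$ and $\rho(s)=s$ on $[0,\frac1{10}]$. The function
\[
\psi(t,x)=\frac1{N(t)}\Big(\rho(X(t,x))-\bar c\int_0^tN\Big)
\]
is smooth on $[0,T]\times\T^d$ and satisfies $|\nabla\psi|\le1$. Outside the vortices, $D\psi=-\bar c-\psi N'/N$.

On the support of the $j$-th vortex we have $X=x_1\in[Vt+L\e_j,\frac1{10}]$, and \eqref{eq:N} shows that $\psi\ge L\e_k/\max N$ there. On $\cO$ we have $N=1$ and $X=x_1$, and so $\psi\ge\frac7{160}-2\bar cT=\frac1{160}$. We can thus choose $\eta>0$ such that $\psi\ge\eta$ on the vortices and on $\cO$, and $\eta\|N'\|_\infty\le\frac12$. Because $\bar c=K+2$, for $\e$ small enough we obtain
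\begin{equation}\label{eq:psi}
-D\psi-|\nabla\psi|^2+\e\Delta\psi\ge K\qquad\text{in }\{0<\psi<\eta\}.
\end{equation}

\step{3rd step. A supersolution.} For $0<\kappa<\theta_*/4$, set
\[
\bar\theta=\kappa(1+t)+e^{-\psi/\e}.
\]
By \eqref{hyp:f} we have $f(u)\le K(u-\theta_*)_+$. In $\{0<\psi<\eta\}$, inequality \eqref{eq:psi} therefore gives
\[
D\bar\theta-\e\Delta\bar\theta\ge\frac K\e\,e^{-\psi/\e}\ge\frac1\e f(\bar\theta).
\]
In $\{\psi\ge\eta\}$ and for $\e$ small, we have $\bar\theta\le\theta_*$, so that $f(\bar\theta)\le0$. This is where the threshold is used. In the same set,
\[
D\bar\theta-\e\Delta\bar\theta\ge\kappa-C_k\,\e^{-1}e^{-\eta/\e}\ge0 .
\]
Thus $\bar\theta$ is a supersolution in $\{\psi>0\}$. Moreover $\bar\theta>1$ in $\{\psi\le0\}$, and $\theta^0=0$ where $\psi(0,\cdot)>0$. The comparison principle gives $\theta_\e[b^{(k)}]\le\bar\theta$ in $Q$. On $\cO$ we have $\bar\theta\le2\kappa+e^{-\eta/\e}$, and $\kappa$ is arbitrarily small. This proves (ii).
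\qed

\subsection{Proof of Theorem \ref{th:ign}}

At fixed $\e$, the solution depends continuously on the velocity. Indeed, $u=\theta_\e[b]-\theta_\e[\tilde b]$ satisfies
\[
\p_tu+b\cdot\nabla u=\dv\big(\e\nabla u-(b-\tilde b)\,\theta_\e[\tilde b]\big)+\frac1\e\big(f(\theta_\e[b])-f(\theta_\e[\tilde b])\big).
\]
Lemma~\ref{lem:chain} and Young's inequality give
\[
\int u^2(t)\le\frac1{2\e}\|b-\tilde b\|_{L^2(Q)}^2+\frac{2K}\e\int_0^t\!\!\int u^2 .
\]
Since $T\le1$, Gronwall's lemma yields $\|u\|_{L^2(Q)}\le E(\e)\|b-\tilde b\|_{L^2(Q)}$, where $E(\e)=\e^{-1/2}e^{K/\e}$ is a decreasing function. By \eqref{eq:adm}, \eqref{eq:bnorm} and $d\ge2$, it follows that
\begin{equation}\label{eq:stab}
\big\|\theta_\e[b]-\theta_\e[b^{(k)}]\big\|_{L^2(Q)}\le C\,E(\e)\,\e_{k+1},
\end{equation}
with $C$ independent of the admissible sequence.

We choose the scales by induction, starting from any $\e_1$ allowed by \eqref{eq:adm}. Once $\e_1,\dots,\e_k$ are fixed, so is $b^{(k)}$. By Lemma~\ref{lem:two}(ii) there is $\e_k'<\e_k$ such that $\theta_{\e_k'}[b^{(k)}]\le1/k$ in $\cO$. We then take $\e_{k+1}$ so small that \eqref{eq:adm} holds and $E(\e_k')\,\e_{k+1}\le1/k$. The right hand side of \eqref{eq:stab} is at most $C/k$, both for $\e=\e_k'$ and for $\e=\e_k$. Hence $\theta_{\e_k'}[b]\to0$ in $L^2(\cO)$ and, by Lemma~\ref{lem:two}(i), $\theta_{\e_k}[b]\to1$ in $L^2(\cO)$.
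\qed

\section{Conclusion}\label{sec:conc}

A KPP flame has a unique thin limit in every incompressible flow of finite energy on the torus. No regularity of the velocity is needed, because the quadratic Hamiltonian gives the phase the derivative that the velocity lacks. The proof uses only integral estimates, and this is why it also covers unequal diffusivities and measurable coefficients.

With a threshold the conclusion fails, even for a bounded Sobolev field and however low the ignition temperature. The flow of Section~\ref{sec:ign} shows the reason. A KPP flame is sensitive to exponentially small temperatures, and at that level small structures of the flow act consistently as $\e\to0$. A flame with a threshold must bring a temperature of order one into such a structure, and its success depends on the ratio between its thickness and the size of the structure.

\medskip
Several questions are not settled here. In the whole space, a field in $L^2$ may send heat to infinity in finite time, and our global estimates would have to be localized. When the velocity depends on the flame, as in the reactive Boussinesq system, it varies with $\e$ and Lemma~\ref{lem:weight} no longer applies as it stands. Heat losses are not covered, since the burnt gas then cools down and the relation $(1-Y)z=0$ is lost. Finally, we do not know whether the loss of convergence in Theorem~\ref{th:ign} can occur when $b$ solves the Navier--Stokes equations.

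\end{document}
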